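\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bz}{\mathbf z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bV}{\mathbf V}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The generalized Buckley-Leverett system.\\ Uniqueness and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
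\maketitle

\begin{abstract}
The Stokes-Buckley-Leverett system for two-phase flow in a porous medium is known to have weak entropy solutions. We prove that in three dimensions they are not unique, even when the coefficients and all the data are $C^\infty$. In two dimensions we prove uniqueness and stability for saturation data of bounded variation and regular velocity data.
\end{abstract}

\tableofcontents

\section{Introduction}

The Buckley-Leverett model couples a conservation law for the saturation $u$ of one of two immiscible liquids with Darcy's law for the total velocity $\bv$. Chemetov and Neves \cite{CN} replaced Darcy's law by a law of Brinkman type and arrived at the system
\begin{align}
\partial_tu+\dv\big(\bv\,g(u)\big)&=0,\label{sat}\\
\tau\,\partial_t\bv-\nu\Delta\bv+h(u)\bv&=-\nabla p,\qquad \dv\bv=0,\label{vel}
\end{align}
where $\nu>0$ and $\tau\ge0$. Their main result, \cite[Theorems 4.3 and 6.2]{CN}, is that the initial-boundary value problem has a weak entropy solution. The proof is by compactness and does not tell whether the data determine the solution. This is the question studied here.

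The later works on Brinkman regularizations by Chemetov, Neves \cite{CN2}, Coclite, Mishra, Risebro, Weber \cite{CMRW} and Armiti-Juber, Rohde \cite{AR} establish solvability of related models. We know of no earlier uniqueness or non-uniqueness theorem for \eqref{sat}--\eqref{vel} with a nonlinear flux in several dimensions. Results on neighbouring equations point towards uniqueness. The Stokes-transport system, whose flux is linear, is well posed for bounded densities in dimensions two and three, see Leblond \cite{Leb}. For nonlinear fluxes, Chodron de Courcel \cite{Ch} obtains well-posedness of nonlocal conservation laws with a bounded interaction force, and Chodron de Courcel, Elbar \cite{CE} prove weak-strong uniqueness for a Coulomb interaction. Moreover, \eqref{vel} gains two derivatives, so for regular data $\bv$ is Lipschitz and Kru\v zkov's theory applies to \eqref{sat}.

We show that the answer depends on the dimension. For all $\nu>0$ and $\tau\geq0$ the following holds.
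\begin{itemize}
\item In every bounded $C^2$ domain of $\R^3$ there are $C^\infty$ data with two different weak entropy solutions (Theorem \ref{T1}). The flux is an increasing polynomial and $h$ is smooth. Both solutions have a $BV$ saturation and a Lipschitz velocity.
\item In the plane the solution is unique and depends H\"older continuously on the saturation data, if these are of bounded variation and the velocity data are regular. Uniqueness also holds for generic bounded saturation data (Theorem \ref{T2}).
\item In $\R^3$ a $BV$ solution is unique as long as its variation is no more concentrated than a surface measure (Theorem \ref{T3}).
\end{itemize}

The positive results combine the boundary theory of Bardos, le Roux, N\'ed\'elec \cite{BLN} and Otto \cite{Otto} with a logarithmic estimate in the manner of Yudovich \cite{Yu}. The counterexample is our main contribution. Its general plan is to let smooth data develop a singularity from which the solution branches. This plan was used for the compressible Euler equations in \cite{CDK,CKMS}, where the branching comes from convex integration. Here each of the two equations is uniquely solvable once the other unknown is given, and the branching comes from a cascade of interactions along one shock.

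\section{Functional notation and background}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain with $C^2$ boundary $\Gamma$ and outer normal $\bn$. We put $\Omega_T=(0,T)\times\Omega$ and $\Gamma_T=(0,T)\times\Gamma$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, the variation measure of a $BV$ function $u$ is $|Du|$, and $a^\pm=\max\{\pm a,0\}$. The open $r$-neighbourhood of a set $O$ is $O^r$. We use the class of velocities
\[
\mathcal L=\{\bv\in L^\infty(\Omega_T)\cap L^1(0,T;W^{1,\infty}(\Omega)):\ \dv\bv=0\}.
\]

Let $P$ be the Leray projection, $A$ the Stokes operator with no-slip condition, and $\mathcal E_s=e^{-sA}P$. These operators are self-adjoint in $L^2$. The analyticity of the Stokes semigroup (see \cite{Giga,FS}) gives the following.

\begin{proposition}
For $1<p<\infty$ and $s>0$,
\[
\|\mathcal E_s\bF\|_p+s\|\mathcal E_s\bF\|_{W^{2,p}}\le Ce^{-cs}\|\bF\|_p .
\]
\end{proposition}

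By the Gagliardo-Nirenberg inequalities, duality and the semigroup property, it follows for bounded $\bF$ that
\begin{align}
\|\mathcal E_s\bF\|_2&\le Ce^{-cs}s^{-d/4}\|\bF\|_1,\label{st0}\\
\|\mathcal E_s\bF\|_\infty&\le Ce^{-cs}\min\{s^{-d/4}\|\bF\|_2,\ s^{-d/2}\|\bF\|_1\},\label{st1}\\
\|\mathcal E_s\bF\|_{C^1(\overline\Omega)}&\le Ce^{-cs}s^{-7/8}\|\bF\|_4,\qquad
\|\nabla\mathcal E_s\bF\|_{4/3}\le Ce^{-cs}s^{-7/8}\|\bF\|_1.\label{st2}
\end{align}

We also need the classical theory of the Cauchy problem, see \cite{Kr,Daf}.

\begin{proposition}\label{kruz}
Let $g$ and $\bv$ be smooth with bounded derivatives, $|g'|\le K$ and $K|\bv|\le c$. For bounded data in $BV_{\rm loc}(\R^d)$, the equation $\partial_tu+\bv\cdot\nabla g(u)=0$ has an entropy solution. It obeys the maximum principle, and for every bounded open set $O$
\begin{align*}
|Du(t)|(O)&\le \exp\Big(C_dK\int_0^t\|\nabla\bv\|_{L^\infty}\,ds\Big)|Du(0)|(O^{ct}),\\
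\|u(t)-u(0)\|_{L^1(O)}&\le c\int_0^t|Du(s)|(O)\,ds .
\end{align*}
\end{proposition}

The local form of the first bound comes from testing the inequality
\[
\partial_t|\nabla u|+\dv(g'(u)\bv|\nabla u|)\le C_dK|\nabla\bv||\nabla u|+\epsilon\Delta|\nabla u|,
\]
valid for the viscous approximations, with a cut-off that shrinks at speed $c$.

Finally we recall the inequality of Meyers and Ziemer \cite{MZ}. If a measure $\mathfrak m\geq0$ on $\R^3$ gives mass at most $Nr^2$ to every ball of radius $r$, then every compactly supported Lipschitz function $\phi$ satisfies
\begin{equation}\label{MZ}
\int|\phi|\,d\mathfrak m\le CN\int|\nabla\phi|\,dx .
\end{equation}

\section{Statement of the Stokes \textit{B-L} system}

Fix $\nu>0$ and $\tau\ge0$. The problem $\mathbf{IBVP}_\tau$ consists of \eqref{sat}--\eqref{vel} in $\Omega_T$ with the conditions
\[
(u,\bv)=(u_b,\bb)\ \text{ on }\Gamma_T,\qquad (u,\bv)=(u_0,\bv_0)\ \text{ at }t=0.
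\]
The datum $\bv_0$ is omitted when $\tau=0$. As in \cite{CN}, the functions $g,h$ are Lipschitz on $[0,1]$ and extended by constants, $h\ge h_0>0$, and $0\le u_0,u_b\le1$. We put $K=\|g'\|_{L^\infty}$, $b_n=\bb\cdot\bn$, $M=K|b_n|$ and
\[
q^+(u,\kappa)=\one_{\{u>\kappa\}}\big(g(u)-g(\kappa)\big),\qquad q^-(u,\kappa)=q^+(\kappa,u).
\]

\begin{definition}
Let $\bv\in L^2(0,T;H^1(\Omega))$ be divergence free with trace $\bb$. A function $u\in L^\infty(\Omega_T)$ is an entropy solution for the velocity $\bv$ if, for both signs, all $\kappa\in\R$ and all $0\le\phi\in C_0^\infty((-\infty,T)\times\R^d)$,
\begin{multline}\label{ent}
\iint_{\Omega_T}\big((u-\kappa)^\pm\phi_t+q^\pm(u,\kappa)\,\bv\cdot\nabla\phi\big)\\
+\int_{\Gamma_T}M(u_b-\kappa)^\pm\phi+\int_\Omega(u_0-\kappa)^\pm\phi(0)\ge0 .
\end{multline}
The pair $(u,\bv)$ is a weak solution of $\mathbf{IBVP}_\tau$ if in addition
\begin{equation}\label{weakv}
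\iint_{\Omega_T}\big(\tau\bv\cdot\boldsymbol\psi_t-\nu\nabla\bv:\nabla\boldsymbol\psi-h(u)\bv\cdot\boldsymbol\psi\big)+\tau\int_\Omega\bv_0\cdot\boldsymbol\psi(0)=0
\end{equation}
for all divergence free $\boldsymbol\psi\in C^1(\overline\Omega_T)$ vanishing on $\Gamma_T$ and at $t=T$.
\end{definition}

Taking $\kappa=0,1$ shows that $0\le u\le1$. The definition in \cite{CN} asks only for the sum of the two inequalities \eqref{ent}, but the solutions constructed there satisfy each of them \cite[Remark 5.5]{CN}. The form \eqref{ent} is the usual one for general fluxes \cite{Vov}. For nondecreasing $g$, which is the physical case, the two definitions coincide (Remark \ref{mono}).

\begin{theorem}\label{T1}
There are a polynomial $g$ with $g'>0$ on $[0,1]$ and a function $h\in C^\infty([0,1])$, $h\ge1$, with the following property. Let $\Omega\subset\R^3$ be any bounded $C^2$ domain, and let $T>0$, $\nu>0$, $\tau\ge0$. Then there exist
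\[
u_0\in C^\infty(\R^3;[0,1]),\qquad \bb=\bb(t)\in C_0^\infty((0,T);\R^3),
\]
such that $\mathbf{IBVP}_\tau$ with $u_b=u_0|_\Gamma$ and $\bv_0=0$ has two weak solutions in
\[
L^\infty(0,T;BV(\Omega))\times L^\infty(0,T;C^1(\overline\Omega)).
\]
They agree up to time $T/2$ and differ on every interval $(T/2,T/2+\epsilon)$.
\end{theorem}

For the uniqueness theorems we make one assumption on the velocity data.

\medskip\noindent
\textbf{(V)} \emph{The linear Stokes problem, that is \eqref{weakv} with $h=0$ and data $\bb,\bv_0$, has a solution $\bV\in\mathcal L$.}

\medskip\noindent
By \eqref{st2} and Duhamel's formula, (V) holds whenever $\bb$ and $\bv_0$ are the traces of a divergence free field in $C^2(\overline\Omega_T)$. Nothing is assumed about the sign of $b_n$.

\begin{theorem}\label{T2}
Let $d=2$ and assume {\rm(V)}.

{\rm(i)} If $u_0\in BV(\Omega)$ and $u_b\in BV(\Gamma_T)$, then $\mathbf{IBVP}_\tau$ has exactly one weak solution $(u,\bv)$, and $u\in L^\infty(0,T;BV(\Omega))$. Any weak solution $(\tilde u,\tilde\bv)$ with the same $\bb,\bv_0$ and measurable data $0\le\tilde u_0,\tilde u_b\le1$ satisfies
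\[
\|u-\tilde u\|_{L^\infty(0,T;L^1)}+\|\bv-\tilde\bv\|_{L^\infty(\Omega_T)}
\le C\big(\|u_0-\tilde u_0\|_1+\|u_b-\tilde u_b\|_{L^1(\Gamma_T)}\big)^\vartheta .
\]
The constants $C,\vartheta>0$ depend only on $\Omega,T,\nu,g,h$, on $\|\bV\|_{\mathcal L}$ and on the $BV$ norms of $u_0,u_b$.

{\rm(ii)} The weak solution is unique for all $(u_0,u_b)$ in a dense $G_\delta$ subset of $L^1(\Omega;[0,1])\times L^1(\Gamma_T;[0,1])$.
\end{theorem}

\begin{theorem}\label{T3}
Let $d=3$, assume {\rm(V)}, and let $u_0,u_b$ be of bounded variation. Suppose that a weak solution satisfies $|Du(t)|(\Omega\cap B)\le N(t)r^2$ for all $r>0$ and all balls $B$ of radius $r$, with $N\in L^1(0,T)$. Then it is the only weak solution.
\end{theorem}

Theorem \ref{T3} covers piecewise Lipschitz saturations with finitely many uniformly Lipschitz fronts. Two questions are not decided here. One is whether every bounded datum gives uniqueness in the plane. The other is whether Theorem \ref{T1} holds for a flux with a single inflection point; our flux has several.

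\section{Uniqueness of weak solution}

\subsection{The saturation equation}

In this subsection $\bv\in\mathcal L$ is given. For smooth coefficients the results below are classical, see \cite{BLN,Otto,Vov,CR}. We include proofs because $g$ and $\bv$ are only Lipschitz.

Let $u$ be bounded. For $(t,x)\in\Gamma_T$, average the Dirac masses at $u(t,x-s\bn(x))$ over $0<s<\delta$. Along a sequence $\delta\to0$ these averages converge weakly-$*$ to a family of probability measures $\pi=\pi_{t,x}$. Following Szepessy \cite{Sz}, we call $\pi$ a \emph{trace} of $u$. Let $\zeta_\delta=\min\{1,\dist(\cdot,\Gamma)/\delta\}$.

\begin{lemma}\label{bdry}
If $u$ satisfies \eqref{ent} with any bounded function in place of $M$, then each of its traces satisfies, a.e. on $\Gamma_T$,
\begin{equation}\label{B}
b_n\langle\pi,q^\pm(\cdot,\kappa)\rangle\ge-K|b_n|(u_b-\kappa)^\pm\qquad\text{for all }\kappa .
\end{equation}
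Conversely, if \eqref{ent} holds for test functions vanishing near $\Gamma$ and some trace satisfies \eqref{B}, then $u$ is an entropy solution.
\end{lemma}

\begin{proof}
In the boundary layer, $\bv\cdot\nabla\zeta_\delta=-b_n/\delta+O(\|\nabla\bv(t)\|_\infty)$. Test \eqref{ent} with $\phi(1-\zeta_\delta)$, take $\kappa$ rational, and let $\delta\to0$. By continuity in $\kappa$, the left side of \eqref{B} is nonnegative whenever $(u_b-\kappa)^\pm=0$. It is $K|b_n|$-Lipschitz in $\kappa$, and \eqref{B} follows. For the converse, test with $\phi\zeta_\delta$.
\end{proof}

\begin{remark}\label{mono}
If $g$ is nondecreasing, then $q^\pm(u,\kappa)=(g(u)-g(\kappa))^\pm$. Hence \eqref{B} says exactly that $g=g(u_b)$ $\pi$-a.e. wherever $b_n<0$. The above proof, with $\kappa=u_b$, derives this already from the sum of the two inequalities \eqref{ent}. For test functions vanishing near $\Gamma$, the sum with large $|\kappa|$ gives the weak form of \eqref{sat}, and thus each inequality. So our definition agrees with that of \cite{CN} in this case.
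\end{remark}

\begin{proposition}\label{scalar}
Let $u_0\in BV(\Omega)$ and $u_b\in BV(\Gamma_T)$. There is an entropy solution $u$, bounded in $L^\infty(0,T;BV)\cap{\rm Lip}([0,T];L^1)$ in terms of the data and $\|\bv\|_{\mathcal L}$. Let $\tilde u$ be any entropy solution for data $\tilde u_0,\tilde u_b$ and a velocity $\tilde\bv\in\mathcal L$ with the same trace $\bb$. Then for a.e. $t$
\begin{multline}\label{stab}
\|(u-\tilde u)^\pm(t)\|_1\le\|(u_0-\tilde u_0)^\pm\|_1+\int_{\Gamma_T}M|u_b-\tilde u_b|\\
+K\int_0^t\!\!\int_\Omega|\bv-\tilde\bv|\,d|Du(s)|\,ds .
\end{multline}
\end{proposition}

\begin{proof}
1. \emph{Approximation.} Divide $[0,T]$ into steps $[t^j,t^{j+1}]$ of length $\epsilon$. Extend $\bv$ to $\R^d$ with comparable norms, and mollify $\bv$ and $g$ at scale $\epsilon$. Fix $c>K\sup|\bv|$ and put $r=c\epsilon$. Let $u_b^j$ be the mean of $u_b$ over the $j$-th step.

Start from $U^0=u_0$. Given $U^j$ on $\Omega$, extend it by $W^j(x+s\bn(x))=u_b^j(x)$ to a fixed outer neighbourhood of $\Gamma$, and by zero beyond. Let $U$ be the solution from Proposition \ref{kruz} on $[t^j,t^{j+1}]$ with this datum, and set $U^{j+1}=U(t^{j+1})|_\Omega$.

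2. \emph{The variation.} Put
\[
V_j=|DU^j|(\Omega)+\|U^j-u_b^j\|_{L^1(\Gamma)},\qquad V_j^b=|Du_b^j|(\Gamma).
\]
Proposition \ref{kruz} gives numbers $a_j\ge0$ with $\sum a_j\le C$ such that
\begin{gather*}
|DU(t^{j+1})|(\Omega^{2r})\le e^{a_j}(V_j+CrV_j^b),\\
\|U(t^{j+1})-W^j\|_{L^1(\Omega^{2r}\setminus\Omega^r)}\le Cr^2V_j^b .
\end{gather*}
Integrate along the normals from $\Gamma$ to distance $s$, and average over $s\in(r,2r)$. This yields
\[
\|U^{j+1}-u_b^j\|_{L^1(\Gamma)}\le(1+Cr)|DU(t^{j+1})|(\Omega^{2r}\setminus\Omega)+CrV_j^b .
\]
Therefore
\[
V_{j+1}\le(1+Cr)e^{a_j}V_j+CrV_j^b+\|u_b^{j+1}-u_b^j\|_{L^1(\Gamma)} .
\]
The last two terms sum to at most $C|Du_b|(\Gamma_T)$, so $V_j\le C$. Thus $U|_{\Omega_T}$ is bounded in the stated spaces, and a subsequence converges in $C([0,T];L^1)$ to some $u$.

3. \emph{Consistency.} Multiply the entropy inequalities for $U$ by $\phi$, and integrate over $\{t^j<t<t^{j+1},\ \dist(x,\Omega)<c(t^{j+1}-t)\}$. The lateral term has the favourable sign, since $|\bv q^\pm|\le c(U-\kappa)^\pm$. After summing over $j$, the integrals over $\Omega$ at the times $t^j$ cancel, while
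\[
\sum_j\int_{\Omega^r\setminus\Omega}(W^j-\kappa)^\pm\phi(t^j)\longrightarrow c\int_{\Gamma_T}(u_b-\kappa)^\pm\phi .
\]
The divergence of the mollified velocity tends to zero in $L^1((0,T)\times\Omega^r)$. So $u$ satisfies \eqref{ent} with $c$ in place of $M$. By Lemma \ref{bdry} it is an entropy solution.

4. \emph{Comparison.} Double the variables in the interior, with a spatial mollifier $\varrho_\delta$, and remove the time mollifier first. The only term not present for constant velocities is the time integral of
\[
\iint q^+\big(u(y),\tilde u(x)\big)\big(\tilde\bv(x)-\bv(y)\big)\cdot\nabla\varrho_\delta(x-y)\,\phi(x)\,dx\,dy .
\]
Since $\dv\bv=0$, integration by parts in $y$ bounds it by
\[
K\iint|\tilde\bv(x)-\bv(y)|\,\varrho_\delta(x-y)\phi(x)\,dx\,d|Du|(y).
\]
Letting $\delta\to0$, we obtain
\[
\partial_t(u-\tilde u)^++\dv\big(\tilde\bv\,q^+(u,\tilde u)\big)\le K|\bv-\tilde\bv|\,|Du|\quad\text{in }\mathcal D'(\Omega_T).
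\]
As usual, \eqref{ent} implies that the initial data are attained in $L^1$. Testing with $\zeta_\delta$ produces on the right the boundary term $-\int_0^t\int_\Gamma b_n\langle\tilde\pi,q^+(a,\cdot)\rangle$. Here $a$ is the strong trace of $u$ and $\tilde\pi$ is a trace of $\tilde u$. We have
\[
q^+(a,a')=q^+(a,\max\{a',u_b\})+q^-(a',\min\{a,u_b\}).
\]
Apply \eqref{B} for $u$ to the first term and \eqref{B} for $\tilde u$ to the second. This gives $b_n\langle\tilde\pi,q^+(a,\cdot)\rangle\ge-M|u_b-\tilde u_b|$, and \eqref{stab} follows. The other sign is symmetric.
\end{proof}

Now approximate bounded data by $BV$ data and use \eqref{stab} with $\tilde\bv=\bv$. It follows that for all $0\le u_0,u_b\le1$ there is exactly one entropy solution. It belongs to $C([0,T];L^1)$, and the comparison principle and the $L^1$ contraction hold from any starting time.

\subsection{The velocity equation}

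Extend forces by zero to negative times. For every $\tau\ge0$, the Stokes problem with force $\bF$ and zero data has the solution
\[
\mathcal G\bF(t)=\frac1\nu\int_0^\infty\mathcal E_s\bF(t-\tau s/\nu)\,ds .
\]

\begin{lemma}\label{velo}
Assume {\rm(V)}. For each measurable $u:\Omega_T\to[0,1]$, problem \eqref{weakv} has a unique solution $\bv=\mathcal V(u)$, and
\begin{equation}\label{lip}
\|\bv-\bV\|_{L^\infty(0,T;C^1(\overline\Omega))}\le C\|\bV\|_{L^\infty(\Omega_T)} .
\end{equation}
Let $\bz=\mathcal V(u)-\mathcal V(\tilde u)$ and $e(t)=\|u-\tilde u\|_{L^\infty(0,t;L^1)}$. Then for a.e. $t$
\begin{equation}\label{diff}
\|\nabla\bz(t)\|_1\le Ce(t),\qquad
\|\bz(t)\|_\infty\le Ce(t)\log\big(2+1/e(t)\big)\ \text{ if }d=2 .
\end{equation}
The constants depend on $\tau$ only through $\|\bV\|_{L^\infty(\Omega_T)}$.
\end{lemma}

\begin{proof}
The problem is linear and coercive, hence uniquely solvable. With zero data and an added force $\bF$, the energy inequality bounds the $L^2$ norm of its solution at time $t$ by $h_0^{-1}\|\bF\|_{L^\infty(0,t;L^2)}$. Applied to $\bv-\bV$, this bounds $\bv$ in $L^\infty(0,T;L^2)$. Since $\bv-\bV=-\mathcal G[h(u)\bv]$, estimate \eqref{st1} bounds $\bv$ in $L^\infty$. Then \eqref{st2} gives \eqref{lip}.

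Next, $\bz=-\mathcal G[\bF+h(\tilde u)\bz]$ with $\bF=(h(u)-h(\tilde u))\bv$. We have $\|\bF\|_1+\|\bF\|_2^2\le Ce$, and so $\|\mathcal G\bF\|_2\le Ce$ by \eqref{st0}. The field $\bz+\mathcal G\bF$ solves the problem with coefficient $h(\tilde u)$, zero data and force $h(\tilde u)\mathcal G\bF$. Hence $\|\bz\|_2\le Ce$, and $\bF+h(\tilde u)\bz$ obeys the same bounds as $\bF$. The first part of \eqref{diff} now follows from \eqref{st2}. For $d=2$, \eqref{st1} gives
\[
\|\bz(t)\|_\infty\le C\int_0^\infty\min\big\{\sqrt{e(t)/s},\ e(t)/s\big\}\exp(-cs)\,ds,
\]
which implies the second part.
\end{proof}

Let $\mathcal X=L^1(\Omega_T;[0,1])$, and let $\mathcal T(u)$ be the entropy solution for the velocity $\mathcal V(u)$. The weak solutions of $\mathbf{IBVP}_\tau$ correspond exactly to the fixed points of $\mathcal T$.

\begin{lemma}\label{fix}
Assume {\rm(V)}. The map $\mathcal T:\mathcal X\to\mathcal X$ is continuous, has relatively compact range, and has a fixed point. It is Lipschitz in $(u_0,u_b)\in L^1\times L^1$, uniformly on $\mathcal X$.
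\end{lemma}

\begin{proof}
The last assertion is the $L^1$ contraction, and it reduces the first two to the case of $BV$ data. For such data, compactness follows from \eqref{lip} and Proposition \ref{scalar}. If $u_j\to u$ in $\mathcal X$, then $\mathcal V(u_j)\to\mathcal V(u)$ in $L^2(\Omega_T)$ by the energy inequality. By \eqref{lip} the convergence holds in $L^1(0,T;L^\infty)$, and \eqref{stab} gives $\mathcal T(u_j)\to\mathcal T(u)$. Schauder's theorem provides the fixed point.
\end{proof}

\subsection{Proof of Theorems \ref{T2} and \ref{T3}}

Weak solutions exist by Lemma \ref{fix}. Each of them has $\bv\in\mathcal L$. For $BV$ data its saturation is therefore the solution of Proposition \ref{scalar}.

Let $d=2$, and let $\epsilon$ be the $L^1$ distance between the two sets of data. By \eqref{stab} and \eqref{diff},
\[
e(t)\le C\epsilon+C\int_0^te(s)\log\big(2+1/e(s)\big)\,ds .
\]
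Osgood's lemma gives $e(T)\le C\epsilon^{\exp(-CT)}$. Together with \eqref{diff}, this proves Theorem \ref{T2}(i).

By Lemma \ref{fix}, the data having two solutions at distance at least $1/j$ in $\mathcal X$ form a closed set. This set contains no $BV$ datum, so its complement is open and dense. Baire's theorem gives (ii).

Under the assumptions of Theorem \ref{T3}, extend $\bv-\tilde\bv$ by zero outside $\Omega$. Then \eqref{stab}, \eqref{MZ} and \eqref{diff} give $e(t)\le C\int_0^tN(s)e(s)\,ds$. Hence $e=0$. \qed

\section{Non-uniqueness of weak solution}

This section proves Theorem \ref{T1}. We shift the time interval to $(-T/2,T/2)$, so that the branching occurs at $t=0$. We also let the saturation range over $[c_1,1]$ for a small $c_1<0$. The substitution $u\mapsto(u-c_1)/(1-c_1)$, with the flux divided by $1-c_1$, restores the range $[0,1]$.

\subsection{The main idea. Sketch of the proof}

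We take $h(0)=h(1)$. A sharp front between the states $1$ and $0$ then leaves a uniform flow $\bv=\bb(t)$ undisturbed. Our first solution is such a front, moving rigidly. It carries small corrugated patches, numbered by $k$, which accumulate at one point.

Suppose that patch $k$ contains intermediate saturations. It then exerts a drag, and the resulting Stokes flow slowly tilts the corrugations of the larger patch $k-1$. As long as $\bb$ crosses the mean front transversally, the tilted front remains an admissible shock. At time $1/(k-1)$ the direction of $\bb$ becomes almost tangential for a moment. An untilted patch is still admissible then. A tilted one is not, and it fills with intermediate saturations before its own drag has any effect.

In this way mixing passes from patch $k$ to patch $k-1$. Starting the chain at patch $n$ and letting $n\to\infty$ gives the second solution. The corrugated front itself is produced from smooth data by three collisions of shocks, in three different directions.

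\subsection{Choice of the coefficients and of the scales}

We take
\[
g(u)=u+f(u),\qquad f(u)=-\tfrac1{100}\,u(1-u)(1-2u)^2(1+6u),\qquad h=1+\rho,
\]
where $\rho\in C^\infty(\R)$ is positive on $(0,1)$ and zero elsewhere. Then $g'>0$ on a neighbourhood of $[0,1]$, $g'(0)<1$ and $g''(0)<0$. On $[0,1]$ we have $f\le0$, with equality only at $0,\frac12,1$. Mixing is measured by $\mu(u)=\min\{u,1-u\}$.

We shall meet the equation $\partial_tU+\dv(\mathbf Wf(U))=0$, with bounded divergence free $\mathbf W$, together with its entropy inequalities
\begin{equation}\label{entf}
\partial_t|U-\kappa|+\dv\big(\mathbf W\sgn(U-\kappa)(f(U)-f(\kappa))\big)\le0,\qquad\kappa\in\R.
\end{equation}
If $U\in\{0,1\}$ and $0<\kappa<1$, the entropy flux is $|f(\kappa)|(2U-1)\mathbf W$. For other $\kappa$ it is a constant multiple of $\mathbf W$. Hence a time-independent $U$ with values in $\{0,1\}$ satisfies \eqref{entf} if and only if
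\begin{equation}\label{adm}
\dv(\mathbf WU)\le0 .
\end{equation}

\begin{lemma}\label{fire}
Let $\mathcal C=(-\frac12,\frac12)\times(-1,1)\times(-\frac\pi2,\frac\pi2)$, with variable $\eta$. There is $\delta_0\in(0,1)$ with the following property. Let $0\le U\le1$ satisfy \eqref{entf} in $(0,1)\times\mathcal C$, with initial value $U^0=\one_{\{\eta_1<\sin\eta_3\}}$. If the mean of $|\mathbf W-\be_3|$ over $(0,1)\times\mathcal C$ is at most $\delta_0$, then the mean of $\mu(U)$ is at least $\delta_0$.
\end{lemma}

\begin{proof}
Otherwise there are pairs $(U_j,\mathbf W_j)$ with $\mathbf W_j\to\be_3$ and $\mu(U_j)\to0$ in $L^1$. Then $\mathbf W_jf(U_j)\to0$ in $L^1$, so the equation gives $U_j\rightharpoonup U^0$. The convergence is strong, because $U^0$ takes only the extreme values $0$ and $1$. Thus $U^0$ satisfies \eqref{entf} with $\mathbf W=\be_3$. This contradicts \eqref{adm}, since $\partial_3U^0$ is a nonzero positive measure on $\mathcal C$.
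\end{proof}

Choose $C_0$ such that $\mu\le\delta_0/800+C_0\rho$ on $[0,1]$. Fix the constants
\begin{equation}\label{const}
\begin{gathered}
\Theta_-=\frac{\delta_0}{400\,C_0},\qquad \Theta_+=400\max\rho,\\
R=\frac4{\delta_0\Theta_-},\qquad \gamma=\min\Big\{\frac12,\frac1{8R\Theta_+}\Big\}.
\end{gathered}
\end{equation}
They depend only on $g$ and $h$.

\emph{Coordinates.} Put
\[
\xi=x_1+x_2+x_3,\qquad \om_1=\tfrac13(1,1,1),\quad \om_2=\be_2,\quad\om_3=\be_1,\quad\om_4=(\gamma-1,1,0).
\]
Let $x^*\in\Gamma$ be a point of $\overline\Omega$ farthest from some fixed point. Rotate the axes so that $\bn(x^*)$ has the direction of $\om_1$. Since $\Omega$ lies in a ball tangent to $\Gamma$ at $x^*$, the caps $\overline\Omega\cap\{\xi>\xi(x^*)-\epsilon\}$ shrink to $x^*$ as $\epsilon\to0$. So we can put the origin inside $\Omega$, near $x^*$, and find $\xi_0>0$ such that
\begin{equation}\label{cap}
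\om_i\cdot\bn>0\quad\text{on }\Gamma\cap\{\xi\ge-\xi_0\},\qquad i=1,\dots,4 .
\end{equation}
Our $\bb(t)$ will always be a nonnegative combination of the $\om_i$, and $u_0$ will equal $1$ on $\{\xi<-\xi_0/2\}$. By Remark \ref{mono}, \emph{every function equal to $1$ on this half-space then satisfies the boundary condition \eqref{B}}. Assumption (V) holds with $\bV=\bb(t)$.

\emph{Scales.} The last parameter is a large integer $k_0$. From now on, constants and terms $o(1)$, taken as $k\to\infty$, may depend on everything fixed so far, including $\Omega,T,\nu,\tau$. They are uniform in $k_0$ and in the index $n$ introduced later. Let $\beta(t)=t^{-15}2^{-1/t}$. For $k\ge k_0$ define
\begin{gather*}
z_k=2^{-k},\qquad r_k=z_k/k,\qquad \theta_k=(k!)^{-6},\qquad m_k=\gamma r_k^2\theta_k,\\
t_k=1/k,\qquad J_k=[t_k,t_{k-1}],\qquad\beta_k=\beta(t_k),\qquad d_k=r_k/\beta_k=k^{-16},\\
L_k=\int_{J_k}\beta\,dt,\qquad \alpha_k=\frac{m_kL_k}{\nu z_k^2},\qquad \ell_k=\frac{r_k\alpha_{k+1}}R .
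\end{gather*}
Patch $k$ will have width $r_k$, thickness $\theta_k$ and wavelength $\ell_k$. It will tilt patch $k-1$ by an angle of order $\alpha_k$. We have $\beta_k\le\beta\le2\beta_k$ on $J_k$, and
\begin{equation}\label{scales}
L_k\asymp k^{13}z_k,\quad \alpha_k\asymp k^{11}z_k\theta_k,\quad \alpha_{k+1}\asymp k^{-6}\alpha_k,\quad \ell_k\asymp k^6r_k^2\theta_k .
\end{equation}

Let $\chi$ be smooth, even and nonincreasing on $[0,\infty)$, with $\chi=1$ on $[-1,1]$, $\chi=0$ outside $(-4,4)$ and $|\chi'|\le\frac12$. Put
\begin{gather*}
B_{k,\theta}(x_2,x_3)=\gamma r_k\,\chi\Big(\frac{x_2}{r_k}\Big)\chi\Big(\frac{x_3-z_k}{\theta}\Big),\\
H_k=B_{k,\theta_k}\sin\frac{x_3}{\ell_k},\qquad H=\sum_{k\ge k_0}H_k .
\end{gather*}
The $H_k$ have disjoint supports, and
\begin{equation}\label{slopes}
|\partial_2H_k|\le\gamma/2,\qquad|\partial_3H_k|\le2\gamma r_k/\ell_k=2\gamma R/\alpha_{k+1}.
\end{equation}
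The corrugated front is the continuous surface $\{\xi=H\}$.

\subsection{Formation of the front from smooth data}

\begin{proposition}\label{prep}
For large $k_0$ there are $u_0\in C^\infty(\R^3;[c_1,1])$, a velocity $\bb\in C_0^\infty((-T/2,0);\R^3)$, and an entropy solution $\bar u$ of $\partial_t\bar u+\dv(\bb g(\bar u))=0$ in $[-T/2,0]\times\R^3$ starting from $u_0$, such that:
\begin{itemize}
\item each $\bb(t)$ is a nonnegative multiple of $\om_1$, $\om_2$ or $\om_3$;
\item $\bar u=1$ on $\{\xi<-\xi_0/2\}$, and $h(\bar u)\bb$ is a gradient at every time;
\item $\bar u(0)=\one_{\{\xi<H\}}$.
\end{itemize}
\end{proposition}

Take states $c_1<c_2<c_3<c_4=0$. For the equation $\partial_\lambda u+\partial_\xi g(u)=0$, let $s_i$ be the Rankine-Hugoniot speed of the jump $(u_-,u_+)=(1,c_i)$, and $\sigma_i$ that of the jump $(c_i,c_{i+1})$. If $|c_1|$ is small, then $g''<0<g'$ on $[c_1,0]$ and
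\[
1>s_i>g'(c_1)>\sigma_1>\sigma_2>\sigma_3\quad(i\le3),\qquad s_4=1 .
\]
Recall that $g(u)\le u$ on $[0,1]$. Hence for $i\le3$ each of these jumps, with speed $\sigma$, satisfies Oleinik's condition in the strict form
\begin{equation}\label{ole}
\sgn(u_--u_+)\big(g(u)-g(u_+)-\sigma(u-u_+)\big)\le-c\,|u-u_-||u-u_+|
\end{equation}
for $u$ between $u_-$ and $u_+$. The jump $(1,0)$ is admissible too. Also
\begin{equation}\label{speeds}
s_{i+1}=(1+\varepsilon_i)s_i-\varepsilon_i\sigma_i,\qquad \varepsilon_i:=\frac{c_{i+1}-c_i}{1-c_{i+1}}>0 .
\end{equation}

\begin{lemma}\label{collapse}
Assume \eqref{ole}. Let an initial profile take values between $u_-$ and $u_+$. Suppose that it differs from the step $(u_-,u_+)$ at $\xi=0$ by a function with zero integral supported in $[-\delta,\delta]$. Then the entropy solution equals the travelling step for $\lambda\ge C\delta$.
\end{lemma}

\begin{proof}
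In the moving frame, $U=(u-u_+)/(u_--u_+)$ solves $U_\lambda+\varphi(U)_\xi=0$, where $\varphi(0)=\varphi(1)=0$ and $\varphi(U)\le-c'U(1-U)$. Its primitive $W=-\int_\xi^\infty U$ is the viscosity solution of $W_\lambda+\varphi(W_\xi)=0$, see \cite{KR}. Initially $W$ lies below the stationary solution $\min\{\xi,0\}$, equals it for $|\xi|\ge\delta$, and is at least $-\delta$ for $|\xi|\le\delta$. With $\lambda_0=6\delta/c'$, the function
\[
\min_{0\le p\le1}\big(p\xi-c'(\lambda_0-\lambda)p(1-p)\big)
\]
is a $C^1$ subsolution for $\lambda<\lambda_0$, and lies below $W$ at $\lambda=0$. By comparison, $W(\lambda_0)=\min\{\xi,0\}$.
\end{proof}

For $i=1,2,3$, call a surface an \emph{$i$-graph} if it meets each line parallel to $\om_i$ in exactly one point, depending continuously on the line. Its \emph{height} is the value of $\xi$ at that point, as a function of the line. Note that $\om_i\cdot\nabla\xi=1$.

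\begin{lemma}\label{surf}
Let $\delta>0$. For large $k_0$ there are surfaces $S_0=\{\xi=0\}$, $S_1$, $S_2$, $S_3=\{\xi=H\}$ and $\Sigma_1,\Sigma_2,\Sigma_3$ in $\{|\xi|\le C\delta\}$, with $C$ independent of $\delta$, such that:

{\rm(i)} $S_{i-1}$, $\Sigma_i$ and $S_i$ are $i$-graphs, whose heights satisfy
\begin{equation}\label{merge}
\xi_{S_i}=(1+\varepsilon_i)\xi_{S_{i-1}}-\varepsilon_i\xi_{\Sigma_i};
\end{equation}

{\rm(ii)} $\Sigma_1,\Sigma_2,\Sigma_3$ are $1$-graphs with $C^\infty$ heights, and $\Sigma_3$ is also a $2$-graph.
\end{lemma}

\begin{proof}
1. Let $E$ be an odd $C^\infty$ function with $E(p)=2^{-1/p}$ for small $p>0$, $0<E'\le1$ away from $0$, and $E'=1$ outside $[-\delta,\delta]$. Define
\[
\tilde E(q)=E(q)+\sum_{k\ge k_0}\chi\big(\tfrac14k^3(q-\tfrac1k)\big)\Big[z_k+k^3\theta_k(q-\tfrac1k)-E(q)\Big].
\]
The summands have disjoint supports, and their $C^j$ norms are $O(k^{C_j}2^{-k})$. Hence $\tilde E$ is smooth and $\tilde E'\le1$. On the $k$-th support we have $E'>k^3\theta_k$. So the bracket has the sign of $\frac1k-q$, as does the derivative of the cut-off. It follows that $\tilde E'>0$ away from $0$. The function $\tilde E$ maps
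\[
I_k=\{|q-1/k|\le4k^{-3}\}
\]
affinely onto $\{|x_3-z_k|\le4\theta_k\}$, with slope $k^3\theta_k$. The functions $Y=E^{-1}-{\rm id}$ and $Z=\tilde E^{-1}-{\rm id}$ are continuous, nondecreasing and bounded by $\delta$.

2. Put
\[
S_2=\Big\{\xi+Y(x_2)=\frac{H(x_2,x_3)}{1+\varepsilon_3}\Big\},\qquad
\Sigma_3=\{\varepsilon_3\xi+(1+\varepsilon_3)Y(x_2)=0\}.
\]
Then (i) holds for $i=3$, and $\Sigma_3$ is a $2$-graph. With $x_2=E(p)$, the equation of $S_2$ is
\begin{equation}\label{eqp}
x_1+p+x_3-\frac{H(E(p),x_3)}{1+\varepsilon_3}=0 .
\end{equation}
The $p$-derivative of the left side is at least $\frac12$. So $S_2$ is a $2$-graph, with height $G(x_1,x_3)=x_1+E(p)+x_3$. For $x_3\ne0$, implicit differentiation gives
\[
\partial_1G+\partial_3G\le2+2E'(p)|\partial_3H| .
\]
Next put
\[
S_1=\Big\{\xi+Z(x_3)=\frac{G(x_1,x_3)}{1+\varepsilon_2}\Big\},\qquad
\Sigma_2=\{\varepsilon_2\xi+(1+\varepsilon_2)Z(x_3)=0\}.
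\]
Then (i) holds for $i=2$.

3. Parametrize the lines parallel to $\om_1$ by $x=(y_1,y_2,0)+\tilde E(q)(1,1,1)$. The equation of $\Sigma_2$ becomes
\[
\varepsilon_2\big(y_1+y_2+3\tilde E(q)\big)+(1+\varepsilon_2)\big(q-\tilde E(q)\big)=0.
\]
Its left side is smooth, with $q$-derivative bounded below by a positive constant. So $\Sigma_2$ is a $1$-graph with smooth height. The same argument, with $x_2=E(p)$, applies to $\Sigma_3$.

The equation of $S_1$ becomes
\[
\Psi(y,q):=y_1+y_2+2\tilde E(q)+q-\frac{G(y_1+\tilde E(q),\tilde E(q))}{1+\varepsilon_2}=0 .
\]
For $q\ne0$ we have $\partial_q\Psi\ge1-2\tilde E'(q)E'(p)|\partial_3H|$. On the support of $H_k$ we have $\tilde E'(q)=k^3\theta_k$ and $E'(p)\le Ck^2r_k$. By \eqref{scales} and \eqref{slopes}, the subtracted term is then at most $Ck^5r_k^2\theta_k/\ell_k\le C/k$. Thus $\partial_q\Psi\ge\frac12$. The continuous function $\Psi(y,\cdot)$ therefore has a single root $q(y)$, and $S_1$ is a $1$-graph with height $y_1+y_2+3\tilde E(q(y))$.

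4. We show that this height is smooth. Let $q_*(y)$ and $q_k(y)$ be the roots obtained when $H$ is replaced by $0$ and by $H_k$, respectively. The function $q_*$ is smooth. Since $1/r_k$ and $k^3\theta_k/\ell_k$ are at most $2^{Ck}$, the derivatives of order $j$ of $H_k(E(p),\tilde E(q))$ are $O(2^{C_jk})$. Differentiating the two implicit equations, we get a bound of the same form for the derivatives of $q_k$.

The term $H_k$ changes $\Psi$ only for $q$ in the interior of $I_k$, and all versions of $\Psi$ increase in $q$. Hence $q=q_k\in I_k$ where $q_*\in I_k$, and $q_k=q_*$ elsewhere. Likewise $q=q_*$ where $q_*$ lies in none of the $I_k$. Consequently
\[
\tilde E(q(y))=\tilde E(q_*(y))+\sum_{k\ge k_0}k^3\theta_k\big(q_k(y)-q_*(y)\big).
\]
Since $\theta_k=(k!)^{-6}$, the series converges in every $C^j$.

Finally, let $\Sigma_1$ be the $1$-graph with height $-\xi_{S_1}/\varepsilon_1$. All the surfaces lie in $\{|\xi|\le C\delta\}$ as soon as $|H|\le\delta$.
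\end{proof}

\begin{proof}[Proof of Proposition \ref{prep}]
Take $0<\delta\ll\Lambda\ll\xi_0$. Let $\mathbf B(\lambda)$, $0\le\lambda\le6\Lambda$, be a polygonal path with $\mathbf B'=\om_i$ on the $i$-th leg $(2i-2)\Lambda<\lambda<2i\Lambda$. We first solve $\partial_\lambda u+\mathbf B'\cdot\nabla g(u)=0$. On each leg this is a family of one-dimensional equations along parallel lines. Define the moving surfaces
\[
S_i(\lambda)=S_i+\mathbf a_i+s_{i+1}\mathbf B(\lambda),\qquad
\Sigma_i(\lambda)=\Sigma_i+\mathbf a_i'+\sigma_i\mathbf B(\lambda).
\]
Choose the constant vector $\mathbf a_3$ so that $S_3(6\Lambda)=S_3$. Then, for $i=3,2,1$, choose $\mathbf a_{i-1}$ and $\mathbf a_i'$ so that $S_{i-1},\Sigma_i,S_i$ are translated by one and the same vector at the midpoint of leg $i$. By \eqref{speeds}, relation \eqref{merge} holds for the moving surfaces throughout that leg.

At the start of leg $i$, let $u$ take the values $1,c_i,\dots,c_4$, in order of increasing $\xi$, separated by $S_{i-1}(\lambda),\Sigma_i(\lambda),\dots,\Sigma_3(\lambda)$. Suppose for a moment that all the surfaces of Lemma \ref{surf} were the plane $\{\xi=0\}$. By the ordering of the speeds, the fronts would be in the stated order, the first two would meet at the midpoint of the leg, and all other gaps would stay at least $c\Lambda$. The true heights differ from these by $O(\delta)$. So on each line exactly one collision occurs during the leg. By \eqref{merge}, the admissible shock $(1,c_{i+1})$ issuing from it lies on $S_i(\lambda)$. We have thus defined an entropy solution, and it ends at $\one_{\{\xi<H\}}$.

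At $\lambda=0$, on each line parallel to $\om_1$, replace each of the four jumps by a fixed smooth monotone profile as in Lemma \ref{collapse}, centred at that jump. The resulting function $u_0$ is smooth by Lemma \ref{surf}(ii). By Lemma \ref{collapse} and finite speed of propagation, the solution changes only for $\lambda\le C\delta$, before any interaction.

All fronts remain in $\{|\xi|\le C\Lambda\}$. Values in $(0,1)$ occur only in the profile around the plane $S_0(\lambda)$, during the first leg. Therefore $\rho(u)$ depends only on $(\lambda,\xi)$, and it vanishes unless $\mathbf B'=\frac13\nabla\xi$. So $h(u)\mathbf B'$ is a gradient.

It remains to put $\bb(t)=\frac d{dt}\mathbf B(\lambda(t))$. Here $\lambda(t)$ is a smooth nondecreasing map of $[-T/2,0]$ onto $[0,6\Lambda]$ which rests for a while at each of $0,2\Lambda,4\Lambda,6\Lambda$.
\end{proof}

\subsection{The first solution and the approximate solutions}

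For $0<t\le t_{k_0}$ put
\[
\bb(t)=\beta(t)\,\big(a(t)-1,\,1,\,0\big),\qquad\text{so that}\quad\bb\cdot\nabla\xi=\beta a .
\]
Here $a$ is smooth and $\gamma\le a\le1$. For each $k>k_0$ we require $a=\gamma$ on $[t_k+d_k/k,\,t_k+d_k]$, and we take $a=1$ outside the intervals $[t_k,t_k+2d_k]$. We can arrange that each derivative of $a$ is bounded on $J_k$ by a power of $k$. Then $\bb$ is $C^\infty$ across $t=0$. On $J_{k_0}$ we cut $\beta\be_2$ off smoothly to zero, and afterwards $\bb=0$. This completes the choice of the data. Note that $|\bb|\le1$ for $t\ge0$.

Consider a velocity $\bv=\bb+\bw$, where $\bw$ is divergence free, uniformly Lipschitz in $x\in\R^3$, and zero outside $\Omega$. Its flow $X_t$, with $X_0={\rm id}$, is bi-Lipschitz and preserves volume. Set
\[
\hat u(t,y)=u(t,X_t(y)),\qquad\hat\bv(t,y)=(\nabla X_t(y))^{-1}\bv(t,X_t(y)).
\]
Testing with $\phi(t,X_t^{-1}(x))$ shows that $\dv\hat\bv=0$. It also shows that the interior entropy inequalities for $u$ are equivalent to \eqref{entf} for $(U,\mathbf W)=(\hat u,\hat\bv)$. From here on, $\xi$, $H_k$ and $B_{k,\theta}$ are read as functions of $y$.

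Let $\Phi$ be a Lipschitz function of $y$. By \eqref{adm} and the chain rule, $\hat u=\one_{\{\Phi<0\}}$ satisfies the interior entropy inequalities on any time interval on which
\begin{equation}\label{adm2}
\hat\bv\cdot\nabla\Phi\ge0\quad\text{a.e. in }\{|\Phi|<\epsilon\},\quad\text{for some }\epsilon>0.
\end{equation}

\emph{The first solution.} Take $\bw=0$. By \eqref{slopes},
\[
\bb\cdot\nabla(\xi-H)=\beta(a-\partial_2H)\ge0,
\]
and the same holds for the partial sums of $H$, which are Lipschitz. So we can continue $\bar u$ to $t>0$ by translating $\one_{\{\xi<H\}}$ with velocity $\bb$. The total displacement is small, so the boundary condition holds by \eqref{cap}. The field $\tau\bb'+h(\bar u)\bb$ is a gradient at all times. Therefore $(\bar u,\bb)$ is a weak solution on $(-T/2,T/2)$, and
\begin{equation}\label{pure}
\mu(\bar u(t))=0\qquad\text{for }t\ge0 .
\end{equation}

\emph{Barriers.} For $k>k_0$ define
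\begin{gather*}
N_k=B_{k,\theta_k}+\sup_{j>k}B_{j,\theta_{k+1}},\qquad
\Phi_k^\pm=\xi-\sum_{k_0\le j<k}H_j\mp N_k,\\
Q_k=\{|\xi|<2\gamma r_k,\ |y_2|<5r_k,\ |y_3-z_k|<5\theta_k\},\qquad|Q_k|=400\,m_k,\\
D_k=\{|\xi|<N_k\},\qquad D_k'=D_k\cap Q_k,\qquad D_k''=D_k\setminus Q_k .
\end{gather*}
The two terms of $N_k$ and the functions $H_j$, $j<k$, have pairwise disjoint supports. Hence $D_k'=\{|\xi|<B_{k,\theta_k}\}\Subset Q_k$ and $D_{k+1}\subset D_k''$. Moreover,
\begin{equation}\label{N}
N_k\ge N_{k+1}+|H_k|,\qquad|\partial_2N_k|\le\gamma/2,\qquad|\partial_3N_k|\le r_k/\theta_{k+1}.
\end{equation}

\emph{Approximate solutions.} For $n>k_0$, let $(u^n,\bv^n)=(\bar u,\bb)$ for $t<t_n$. At time $t_n$ change the saturation to $\frac12$ on $X_{t_n}(D_n')$. Continue with any weak solution on $[t_n,T/2]$ having this initial saturation, initial velocity $\bb(t_n)$ and boundary data $u_b,\bb$. One exists by Lemma \ref{fix}.

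We drop the index $n$ and extend $\bw=\bv-\bb$ by zero outside $\Omega$. Then
\begin{equation}\label{duh}
\bw(t)=-\frac1\nu\int_0^\infty e^{-s/\nu}\,\mathcal E_s\big[\rho(u)\bv\big](t-\tau s/\nu)\,ds,
\end{equation}
where the force is taken to be zero before $t_n$. By \eqref{lip}, $\bw$ is bounded in $W^{1,\infty}$, uniformly in $n$ and $k_0$. So the maps $X_t$ are uniformly bi-Lipschitz, and $|X_t-{\rm id}|\le C/k_0$ for $0\le t\le t_{k_0}$. For these times the sets $X_t(D_k)$ and $X_t(Q_k)$ lie in a fixed ball $B\Subset\Omega$. Also, the transported functions $\one_{\{\Phi_k^\pm<0\}}$ satisfy the boundary condition.

On $[t_n,T/2]$ the saturation is continuous in $L^1$ and the velocity is continuous in $L^2$. Hence the force is continuous in $L^4$. By \eqref{st2} and \eqref{duh}, $\bw$ is continuous there with values in $C^1(\overline\Omega)$. Thus $\hat\bv$ is continuous with values in $L^\infty(\R^3)$.

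\begin{proposition}\label{cascade}
If $k_0$ is large, then for all $k_0<k\le n$
\begin{gather}
\one_{\{\Phi_k^-<0\}}\le\hat u(t)\le\one_{\{\Phi_k^+<0\}}\qquad\text{for }t\in J_k,\tag{I$_k$}\\
\int_{Q_k}\mu(\hat u(t))\,dy\ge\delta_0m_k\qquad\text{for }t\in[t_k+d_k,t_{k-1}].\tag{II$_k$}
\end{gather}
\end{proposition}

Property (I$_k$) says that the patches $j<k$ are intact and that all mixing is confined to $D_k$. Property (II$_k$) says that patch $k$ has mixed.

\subsection{Estimates for the velocity}

Let $\psi_s=e^{s\Delta}(4\pi|x|)^{-1}$. The Oseen tensor $\mathcal O_s$ is given by $\mathcal O_s*\bF=\curl\curl(\psi_s*\bF)$. It has the classical properties
\begin{equation}\label{oseen}
\begin{gathered}
|\nabla^j\mathcal O_s(x)|\le C_j(|x|^2+s)^{-(3+j)/2},\\
\int_0^\infty\mathcal O_s(x)\,ds=\mathcal U(x):=\frac1{8\pi}\Big(\frac I{|x|}+\frac{x\otimes x}{|x|^3}\Big).
\end{gathered}
\end{equation}

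\begin{lemma}\label{interior}
If $\bF$ is bounded and supported in $B$, then
\[
\|\mathcal E_s\bF-\mathcal O_s*\bF\|_{C^1(\overline\Omega)}\le C(1+s^{-7/8})\|\bF\|_1 .
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_0^\infty(\Omega)$ equal to $1$ near $\overline B$, and put $\bz_s=\curl(\zeta\curl(\psi_s*\bF))$. Where $\zeta\ne1$, all derivatives of $\psi_s*\bF$ are $O(\|\bF\|_1)$, uniformly in $s\ge0$. Hence the fields
\[
\bz_s-\mathcal O_s*\bF,\qquad(\partial_s-\Delta)\bz_s,\qquad\bz_0-\bF-\nabla\big(\zeta\dv(\psi_0*\bF)\big)
\]
are $O(\|\bF\|_1)$ in $C^1(\overline\Omega)$. The field $\bz_s$ is divergence free and vanishes on $\Gamma$. So Duhamel's formula and \eqref{st2} give the stated bound for $\bz_s-\mathcal E_s\bF$.
\end{proof}

With the convention $(\nabla\bw)_{ij}=\partial_jw_i$, define
\begin{gather*}
\mathbb S(t,y)=\int_0^t\nabla\bw(t',X_{t'}(y))\,dt',\\
\Theta_k(t)=\frac1{16\sqrt2\,\pi\,m_kL_k}\int_{t_k}^t\beta(t')\int_{Q_k}\rho(\hat u(t',y))\,dy\,dt' .
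\end{gather*}
We have $0\le\Theta_k\le\Theta_+$ on $J_k$, and $\Theta_k=o(1)$ on $[t_k,t_k+2d_k]$. If (I$_k$) and (II$_k$) hold, then $\int_{Q_k}\rho(\hat u)\ge\delta_0m_k/(2C_0)$ on $[t_k+d_k,t_{k-1}]$. In that case
\begin{equation}\label{lower}
\Theta_k(t_{k-1})\ge\Theta_- .
\end{equation}

\begin{lemma}\label{tilt}
Let $k_0<k\le n$ and $t^*\in J_k$. Assume {\rm(I$_j$)} for $k<j\le n$, and assume the inequalities {\rm(I$_k$)} on $[t_k,t^*]$. Then, uniformly for $t\in[t_k,t^*]$,
\begin{gather}
\|\bw(t)\|_\infty\le C\beta_k\,kz_k\theta_k,\qquad\|\nabla\bw(t)\|_\infty\le C\beta_k\,k^3\theta_k,\label{w}\\
|\mathbb S|\le Ck^5\alpha_k,\qquad\hat\bv=\bb-\mathbb S\bb+o(\beta_k\alpha_{k+1})\qquad\text{a.e. in }\R^3,\label{vhat}\\
(\mathbb S_{31},\mathbb S_{32},\mathbb S_{33})=-\alpha_k\big(\Theta_k(t)\,\be_2+o(1)\big)\qquad\text{in }Q_{k-1}.\label{row}
\end{gather}
\end{lemma}

\begin{proof}
1. At each time $t'\le t^*$ the force in \eqref{duh} vanishes a.e. outside $X_{t'}(D_k)$. Put $l=\log(1/\theta_k)\le6k\log k$. The set $D_k$ has volume at most $Cr_k^2\theta_k$. It is covered by $Cl$ slabs $\{|y_3-{\rm const}|<5\theta_k\}$, because $z_j\le\theta_k$ for $j\ge2l$. Change variables by the bi-Lipschitz map $X_{t'}$, and integrate \eqref{oseen} first along the planes $y_3={\rm const}$. For every $x$ this gives
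\begin{align*}
\int_{X_{t'}(D_k)}|\mathcal O_s(x-x')|\,dx'&\le C\theta_k\min\{ls^{-1/2},\ r_k^2s^{-3/2}\},\\
\int_{X_{t'}(D_k)}|\nabla\mathcal O_s(x-x')|\,dx'&\le Cl\min\{s^{-1/2},\ \theta_ks^{-1}\}.
\end{align*}
The integrals of these bounds against $e^{-s/\nu}ds$ are at most $Clr_k\theta_k$ and $Cl^2\theta_k$. The remainder in Lemma \ref{interior} adds $Cr_k^2\theta_k$. So \eqref{w} holds on $[0,t^*]$ with $\sup_{[0,t^*]}\|\bv\|_\infty$ in place of $\beta_k$. Since $|\bb|\le C\beta_k$ there and $kz_k\theta_k\to0$, this supremum is at most $C\beta_k$. This proves \eqref{w}.

The same argument shows that the force carried by $D_k''$ contributes at most $C\beta_kk^3\theta_{k+1}$ to $|\nabla\bw|$.

2. Estimate \eqref{w} holds with index $j$ on each $J_j$, $j>k$. By \eqref{scales},
\[
\int_0^{t_k}\|\nabla\bw\|_\infty\le C\sum_{j>k}j^5\alpha_j\le\frac{C\alpha_k}k,\qquad
\int_{t_k}^t\|\nabla\bw\|_\infty\le Ck^5\alpha_k .
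\]
The equation $\partial_t\nabla X_t=\nabla\bw(t,X_t)\nabla X_t$ holds a.e. It gives
\[
(\nabla X_t)^{-1}=I-\mathbb S+O(k^{10}\alpha_k^2).
\]
Both $k^{10}\alpha_k^2$ and $kz_k\theta_k$ are $o(\alpha_{k+1})$, so \eqref{vhat} follows.

3. Let $y\in Q_{k-1}$. The times before $t_k$ contribute $O(\alpha_k/k)$ to $\mathbb S(t,y)$. So does the force carried by $D_k''$, which includes all the force exerted before $t_k$. The remainder in Lemma \ref{interior} contributes $O(m_kL_k)=o(\alpha_k)$. By Fubini's theorem,
\[
\mathbb S(t,y)=-\frac1\nu\int_{t_k}^t\int_{Q_k}\rho(\hat u(t',y'))\,\mathbb K(t',y')\,dy'\,dt'+o(\alpha_k),
\]
where
\begin{gather*}
\mathbb K_{ij}=\sum_m v_m(t',X_{t'}(y'))\int_0^{\nu(t-t')/\tau}e^{-s/\nu}\,\partial_j(\mathcal O_s)_{im}(\mathbf x_s)\,ds,\\
\mathbf x_s=X_{t'+\tau s/\nu}(y)-X_{t'}(y').
\end{gather*}
The upper limit is $\infty$ if $\tau=0$.

By \eqref{oseen}, the range $s>z_k$ contributes $O(1/z_k)$ to the $s$-integral. For $s\le z_k$, the definition of the boxes and \eqref{w} give
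\[
\mathbf x_s=\mathbf x^k+o(z_k),\qquad\mathbf x^k:=z_k(-1,0,1).
\]
Hence $\mathbb K=O(\beta_kz_k^{-2})$ for all $t'$. We may therefore discard the times $t'<t_k+2d_k$ and $t'>t-\tau z_k/\nu$, whose total length is $o(|J_k|)$. At the remaining times $\bv=\beta(t')(\be_2+o(1))$. Using \eqref{oseen} with $j=1,2$, we find that the third row of $\mathbb K$ is
\[
\beta(t')\big(\nabla\mathcal U_{32}(\mathbf x^k)+o(z_k^{-2})\big)=\frac{\beta(t')}{16\sqrt2\,\pi z_k^2}\big(\be_2+o(1)\big).
\]
Since $\alpha_k=m_kL_k/(\nu z_k^2)$, this is \eqref{row}.
\end{proof}

\subsection{Proof of Proposition \ref{cascade}}

We argue by downward induction on $k$, starting from $k=n$.

\smallskip
1. \emph{Proof of} (I$_k$). The inequalities hold at $t=t_k$. For $k<n$ this follows from (I$_{k+1}$) and \eqref{N}. For $k=n$ it follows from the construction, since $|\sum_{j\ge n}H_j|\le N_n$. Let $[t_k,t^*]$ be the largest subinterval of $J_k$ starting at $t_k$ on which they hold. At time $t^*$, by \eqref{slopes}, \eqref{N} and \eqref{vhat},
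\[
\hat\bv\cdot\nabla\Phi_k^\pm\ge\beta\Big(a-\frac\gamma2-o(1)\Big)-|\hat v_3|\,\Big|\partial_3\Big(\sum_{k_0\le j<k}H_j\pm N_k\Big)\Big| ,
\]
and $|\hat v_3|\le C\beta k^5\alpha_k$. We estimate the last term on $\{|\Phi_k^\pm|<\gamma r_k\}$ in three cases.
\begin{itemize}
\item On the support of $N_k$ it is at most $C\beta k^5\alpha_kr_k/\theta_{k+1}\le C\beta k^{21}z_k^2=o(\beta)$.
\item On the support of $H_j$, $j\le k-2$, it is at most $C\beta k^5\alpha_k/\alpha_{k-1}\le C\beta/k$.
\item On the support of $H_{k-1}$ the point lies in $Q_{k-1}$. By \eqref{vhat} and \eqref{row}, $\hat v_3=\beta\alpha_k(\Theta_k+o(1))$. So the term is at most $2\gamma R\beta(\Theta_k+o(1))$. This is $o(\beta)$ if $t^*\le t_k+2d_k$. Otherwise $a=1$, and $2\gamma R\Theta_k\le\frac14$ by \eqref{const}.
\end{itemize}
In every case $\hat\bv\cdot\nabla\Phi_k^\pm\ge\gamma\beta/4$, provided $k_0$ is large.

Suppose that $t^*<t_{k-1}$. By the continuity of $\hat\bv$, condition \eqref{adm2} holds for $\Phi_k^\pm$ for a short time after $t^*$. Both transported barriers are then entropy solutions for the velocity $\bv$. The comparison principle extends (I$_k$) beyond $t^*$, which is a contradiction.

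\smallskip
2. \emph{Mixing persists.} Take $\kappa=\frac12$ in \eqref{entf}. The entropy is $\frac12-\mu(\hat u)$. Since $f(\frac12)=0$, the flux is $\hat\bv\sgn(\hat u-\frac12)f(\hat u)$, which vanishes a.e. in $Q_k\setminus D_k'$. Test with a cut-off supported in $Q_k$ and equal to $1$ near $\overline{D_k'}$. This shows that $\int_{Q_k}\mu(\hat u(t))\,dy$ is nondecreasing on $J_k$.

It therefore suffices to prove the bound in (II$_k$) at one time of $[t_k,t_k+d_k]$. For $k=n$ it holds at $t_n$, because $\frac12|D_n'|\ge4m_n$.

\smallskip
3. \emph{Proof of} (II$_k$) \emph{for} $k<n$. Put $\Theta=\Theta_{k+1}(t_k)$. By the induction hypothesis and \eqref{lower}, $\Theta_-\le\Theta\le\Theta_+$. By \eqref{row} with index $k+1$, the third row of $\mathbb S(t_k)$ equals $-\alpha_{k+1}(\Theta\be_2+o(1))$ in $Q_k$. By \eqref{w}, during $[t_k,t_k+d_k]$ the matrix $\mathbb S$ changes by at most
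\[
C\beta_kk^3\theta_kd_k=Ck^2z_k\theta_k=o(\alpha_{k+1}).
\]
Also $\beta=\beta_k(1+o(1))$ on this interval. So \eqref{vhat} gives, in $[t_k,t_k+d_k]\times Q_k$,
\[
\hat\bv\cdot\nabla\xi=\beta_k(a+o(1)),\qquad\hat v_2=\beta_k(1+o(1)),\qquad\hat v_3=\beta_k\alpha_{k+1}(\Theta+o(1)).
\]

Note that $R\Theta\ge4/\delta_0>1$, and introduce the variables
\[
s=R\Theta\,\frac{t-t_k}{d_k}\in[0,1],\qquad\eta=\Big(\frac\xi{\gamma r_k},\frac{y_2}{r_k},\frac{y_3}{\ell_k}\Big).
\]
In these variables $\hat u$ satisfies \eqref{entf} with
\[
\mathbf W=\Big(\frac a{\gamma R\Theta},\frac1{R\Theta},1\Big)+o(1).
\]
We have $a=\gamma$ for $s\ge R\Theta/k$. Hence
\[
\int_0^1\sup_\eta|\mathbf W-\be_3|\,ds\le\frac2{R\Theta_-}+o(1)\le\delta_0 .
\]

By (I$_{k+1}$), $\hat u(t_k)=\one_{\{\xi<H_k\}}$ in $Q_k$. This function equals $\one_{\{\eta_1<\sin\eta_3\}}$ where $|y_2|<r_k$ and $|y_3-z_k|<\theta_k$. So Lemma \ref{fire} applies to each cell $\mathcal C+2\pi j\be_3$, $j\in\mathbb Z$, contained in that region. In the variable $y$ these cells have total volume $(2+o(1))m_k\ge m_k$. Therefore the average of $\int_{Q_k}\mu(\hat u)\,dy$ over $0<s<1$ is at least $\delta_0m_k$. By step 2 this proves (II$_k$). \qed

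\subsection{The limit transition on $n\to\infty$}

Fix $k_0$ large enough for all the statements above. Let $\mathcal T$ be the map of Lemma \ref{fix} on $(-T/2,T/2)$, for the data $u_0$, $u_b=u_0|_\Gamma$, $\bb$ and $\bv_0=0$.

By construction $\mathcal V(u^n)=\bv^n$. Thus $\mathcal T(u^n)=\bar u=u^n$ before $t_n$. After $t_n$, both $u^n$ and $\mathcal T(u^n)$ are entropy solutions for the velocity $\bv^n$, and their values at $t_n$ differ only on $X_{t_n}(D_n')$. The $L^1$ contraction gives
\[
\|u^n-\mathcal T(u^n)\|_{L^1}\le Cm_n\longrightarrow0 .
\]
The map $\mathcal T$ is continuous with relatively compact range. So a subsequence of $u^n$ converges in $L^1$ to a fixed point $u$, and $(u,\mathcal V(u))$ is a weak solution. It coincides with $(\bar u,\bb)$ for $t\le0$.

The flows preserve volume, so (II$_k$) passes to the limit. For every $k>k_0$ we obtain
\[
\int_\Omega\mu(u(t))\,dx\ge\delta_0m_k>0\qquad\text{for }t\in[t_k+d_k,t_{k-1}].
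\]
By \eqref{pure}, $u$ differs from $\bar u$ on every interval $(0,\epsilon)$. Both solutions have the stated regularity, by \eqref{lip} and Proposition \ref{scalar}. This completes the proof of Theorem \ref{T1}. \qed

\end{document}
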